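\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ri}{relint}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\0}{\mathbf{0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcounter{claimnb}[theorem]
\newtheorem{claim}[claimnb]{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim.]}{\end{proof}}

\title{Helly Numbers of Subgroups with a Dense Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the largest Helly number of an additive subgroup of $\R^3$ is nine.
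In high dimension we show that Doignon's bound fails for subgroups by an exponential factor.
Namely, for a subgroup $H$ of $\R$, the Helly number of $\Z^n\times H$ is $O(2^n)$ when $H/2H$ is finite,
and lies between $96^{\lfloor n/6\rfloor}$ and $3^n+2^{n+1}$ otherwise.
\end{abstract}

\section{Introduction}\label{sec-intro}
Let $G$ be an additive subgroup of $\R^d$, let $\ell_1,\ldots,\ell_h$ be affine functions on $\R^d$ with real coefficients,
and write $[h]:=\{1,\ldots,h\}$. We look for points $p\in G$ with
\begin{equation}\label{system}
\ell_i(p)\geq 0\qquad\mbox{for all $i\in[h]$}.
\end{equation}
A {\em witness} for $i\in[h]$ is a point of $G$ that violates inequality $i$ and satisfies all the others.
The system \eqref{system} is {\em critical} for $G$ if it has no solution in $G$ and every $i\in[h]$ has a witness.
The {\em Helly number} $h(G)$ is the supremum of the sizes of the critical systems for $G$.
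Thus every system that is infeasible over $G$ has an infeasible subsystem with at most $h(G)$ inequalities.
One gets the same number if half-spaces are replaced by arbitrary convex sets \cite[Proposition~1.2]{AW}.

The Helly numbers of closed subgroups are known.
Up to a linear isomorphism of its span, such a group is of the form $\Z^n\times\R^k$.
Doignon \cite{Doignon}, and later Bell \cite{Bell} and Scarf \cite{Scarf}, proved that $h(\Z^n)=2^n$.
The general formula $h(\Z^n\times\R^k)=(k+1)2^n$ was stated by Hoffman \cite{Hoffman} and proved by Averkov and Weismantel \cite{AW}.
In particular, $h(G)\leq 2^d$ whenever $G\subseteq\R^d$ is closed.

Groups that are not closed appear as soon as one variable ranges over a proper dense subgroup of $\R$,
as in dyadic linear programming \cite{ACGT}.
De Loera, La Haye, Oliveros and Rold\'an-Pensado \cite[\S4.1]{DLOR} studied their Helly numbers and conjectured that these are always finite.
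They noted the bound $2^s$ for groups with $s$ generators, which need not be controlled by the dimension.
They also found that the bound $2^d$ can fail.
We are concerned with how badly it can fail.

\subsection{Subgroups of $\R^3$}
The example in \cite[\S4.1]{DLOR} is a subgroup of $\R^3$ with Helly number at least nine.
Here is a version of it, written as a system of inequalities.

\begin{example}\label{ex-nine}
Let $H$ be a subgroup of $\R$ with elements $\xi,\eta$ that are linearly independent in the $\Z/2\Z$-vector space $H/2H$.
Then $H$ is not cyclic, so it is dense.
Put $a_1:=x_1$, $a_2:=x_2$, $a_3:=2-x_1-x_2$ and $\varphi(x):=\frac12(\xi x_1+\eta x_2)$, and consider
\begin{equation}\label{eq-nine}
y-\varphi(x)\leq a_i,\qquad \varphi(x)-y\leq a_i,\qquad a_i\leq 1\qquad(i=1,2,3).
\end{equation}
A solution with $x\in\Z^2$ has $x\in\{(1,0),(0,1),(1,1)\}$ and $y=\varphi(x)\notin H$.
For a witness for $a_i\leq1$, take the point with $a_i=2$, the other two $a_j$ equal to $0$, and $y=\varphi(x)$.
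For the other two inequalities with index $i$, take $a_i=0$, the other two $a_j$ equal to $1$,
and $y\in H$ slightly above or slightly below $\varphi(x)$.
Hence \eqref{eq-nine} is critical for $\Z^2\times H$.
\end{example}

We show that this example is extremal (see \S\ref{sec-three}).

\begin{theorem}\label{intro-three}
Every additive subgroup of $\R^3$ has Helly number at most $9$, and this value is attained.
\end{theorem}

\subsection{An exponential gap}
Example~\ref{ex-nine} exceeds $2^d$ by a factor of $\frac98$.
It leaves open whether Doignon's bound holds for all subgroups up to a constant factor.
The answer is no, even when all coordinates but one are integers (see \S\ref{sec-lower}).

\begin{theorem}\label{intro-lower}
Let $n\geq 6m$ be nonnegative integers and let $H$ be a subgroup of $\R$ for which $H/2H$ has dimension at least $2m$.
Then $h(\Z^n\times H)\geq(3/2)^m\,2^n$.
\end{theorem}
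\noindent
For instance, let $H=\Z[\pi]$.
Then $h(\Z^{6m}\times H)\geq 96^m$ for all $m$, and $96^{1/6}>2.139$.
The closure of this group has Helly number only $2\cdot 64^m$.

\subsection{An upper bound for one dense direction}
We also bound the Helly numbers of these groups from above, independently of their rank (see \S\ref{sec-applications}).

\begin{theorem}\label{intro-upper}
Every subgroup $G$ of $\Z^n\times\R$ satisfies
\[
h(G)\leq 2^{n+1}+\min\{3^n,\,|G/2G|\}.
\]
\end{theorem}
\noindent
For $G=\Z^n\times H$ we have $|G/2G|=2^n|H/2H|$.
Theorems~\ref{intro-lower} and~\ref{intro-upper} therefore give the following dichotomy.

\begin{corollary}\label{dichotomy}
Let $H$ be a subgroup of $\R$.
\begin{enumerate}[\;\;(a)]
\item If $H/2H$ is finite, then $h(\Z^n\times H)\leq(2+|H/2H|)\,2^n$ for all $n$.
\item If $H/2H$ is infinite, then $96^{\lfloor n/6\rfloor}\leq h(\Z^n\times H)\leq 3^n+2^{n+1}$ for all $n$.
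\end{enumerate}
\end{corollary}
\noindent
We do not determine the exact growth rate in (b).
Moreover, for $d\geq4$ our upper bounds cover only groups whose closure contains no plane.

\subsection{Organization of the paper}
In \S\ref{sec-key} we state a reduction from critical systems to polytopes that meet each integer fibre at most once.
Its proof is deferred to \S\ref{sec-proof}.
We use the reduction in \S\ref{sec-applications} to prove Theorem~\ref{intro-upper},
and in \S\ref{sec-three} to prove Theorem~\ref{intro-three}.
The construction for Theorem~\ref{intro-lower} is in \S\ref{sec-lower} and can be read on its own.

\section{The key result}\label{sec-key}
\subsection{Thin polytopes and anchors}
We write points of $\R^{n+1}$ as $(x,y)$ with $x\in\R^n$ and $y\in\R$, and we set $\sigma(x,y):=x$.
A subgroup $G$ of $\Z^n\times\R$ is {\em fibred} if $\sigma(G)=\Z^n$ and $G\cap(\{\0\}\times\R)$ is dense in $\{\0\}\times\R$.
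In that case $G$ meets every line $\{z\}\times\R$ with $z\in\Z^n$ in a dense set.
A polytope $Q\subseteq\R^{n+1}$ is {\em thin} if it meets each of these lines in at most one point.

Let $L\subseteq\R^n$ be a polytope. It need not be rational or full-dimensional, and it counts as one of its own faces.
A face of $L$ is {\em occupied} if its relative interior contains a point of $\Z^n$.
An {\em anchor} of $L$ is an inclusion-wise maximal occupied face.
Every integer point of $L$ lies in the relative interior of some face, and hence lies in some anchor.

\subsection{The reduction}
\begin{theorem}\label{key}
Let $G\subseteq\Z^n\times\R$ be fibred, and suppose that $G$ has a critical system with $h$ inequalities.
Then there exist a nonempty thin polytope $Q$ and a set $J\subseteq Q\cap G$ with the following properties:
\begin{enumerate}[\;i.]
\item $h\leq 2m+|J|$, where $m$ is the number of anchors of $\sigma(Q)$;
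\item no two points of $J$ are congruent modulo $2G$;
\item no point of $\sigma(J)$ lies in the relative interior of an anchor of $\sigma(Q)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Example~\ref{ex-nine}, continued.}
The six inequalities $|y-\varphi(x)|\leq a_i$ define a thin polytope $Q$.
Its projection is the triangle with vertices $(0,0),(2,0),(0,2)$, and the anchors are the three edges.
Let $J$ consist of the three points of $Q$ over the vertices.
Then (ii) and (iii) hold, and (i) holds with equality.

\section{Applications of Theorem~\ref{key}}\label{sec-applications}
We bound the two terms in Theorem~\ref{key}(i) separately.

\subsection{Counting anchors modulo two}
\begin{proposition}\label{parity}
Let $\Phi$ be an anchor of a polytope $L\subseteq\R^n$ and let $z\in\ri(\Phi)\cap\Z^n$.
\begin{enumerate}[\;\;(a)]
\item If $z'\in L\cap\Z^n$ and $z'\equiv z\pmod 2$, then $z'\in\Phi$.
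\item If, in addition, $z'$ is in the relative interior of an anchor $\Phi'$, then $\Phi'=\Phi$.
\end{enumerate}
In particular, $L$ has at most $2^n$ anchors.
\end{proposition}
\begin{proof}
The integer point $\frac12(z+z')$ is in the relative interior of an occupied face $\Psi$.
This face contains $z$ and $z'$. Since $z\in\ri(\Phi)$, it contains $\Phi$.
By maximality $\Psi=\Phi$, which gives (a).
In (b), $z'\in\Phi\cap\ri(\Phi')$ implies $\Phi'\subseteq\Phi$, and equality follows from the maximality of $\Phi'$.
\end{proof}

\subsection{Counting cosets modulo three}
The group $G/2G$ can be infinite. Nevertheless, a thin polytope meets few of its cosets.
The reason is that moving a point two thirds of the way towards another point does not change its class modulo two,
once division by three is allowed.

\begin{proposition}\label{ternary}
Let $G$ be a subgroup of $\Z^n\times\R$ and let $Q$ be a thin polytope.
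Then $Q\cap G$ meets at most $3^n$ cosets of $2G$.
\end{proposition}
\begin{proof}
Let $G':=\{3^{-k}g:g\in G,\ k\geq0\}$.
If $g\in G\cap 2G'$, then $3^kg\in2G$ for some $k$, and so $g\in2G$ because $3^k$ is odd.
Thus distinct cosets of $2G$ in $G$ lie in distinct cosets of $2G'$.
It therefore suffices to show that the set
\[
W:=Q\cap G'\cap(\Z^n\times\R)
\]
meets at most $3^n$ cosets of $2G'$.

Since $Q$ is thin and bounded, $W$ is finite and $\sigma$ is injective on $W$.
From each coset of $2G'$ that meets $W$, choose a representative $p\in W$ that minimizes the Euclidean norm $\|\sigma(p)\|$.
Suppose that distinct representatives $p,q$ satisfy $\sigma(p)\equiv\sigma(q)\pmod3$, where $\|\sigma(p)\|\geq\|\sigma(q)\|$.
Define
\[
p':=\tfrac13p+\tfrac23q=p+2\cdot\tfrac13(q-p).
\]
Then $p'\in Q$, $\sigma(p')\in\Z^n$ and $p'-p\in2G'$.
So $p'$ is a point of $W$ in the coset of $p$.
As $\sigma(p)\neq\sigma(q)$, strict convexity of the squared norm gives $\|\sigma(p')\|<\|\sigma(p)\|$, contrary to the choice of $p$.
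Hence the projections of the representatives are distinct modulo $3$.
\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Theorem~\ref{intro-upper}]
The group $\sigma(G)$ is a lattice of rank at most $n$, and the Helly number is invariant under injective linear maps.
After changing coordinates and possibly decreasing $n$, we may thus assume that $\sigma(G)=\Z^n$.
If $G\cap(\{\0\}\times\R)$ is not dense in its line, then it is cyclic.
In that case $G$ is a lattice of rank at most $n+1$, and $h(G)\leq2^{n+1}$ by Doignon's theorem.

Otherwise $G$ is fibred. Apply Theorem~\ref{key} to a critical system.
Proposition~\ref{parity} gives $m\leq2^n$.
Property (ii) and Proposition~\ref{ternary} give $|J|\leq\min\{3^n,|G/2G|\}$.
The result follows from property (i).
\end{proof}

\section{Dimension three}\label{sec-three}
Denote by $h_d$ the supremum of $h(G)$ over all subgroups $G$ of $\R^d$.
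In a critical system with at least two inequalities, no $\ell_i$ is constant and no half-space contains another.
Hence $h_0=1$ and $h_1\leq2$. We use the following observation repeatedly.

\begin{remark}\label{flat}
Consider a critical system for $G$ and an affine subspace $A$ of dimension $e$.
At most $h_e$ of the inequalities have a witness in $A$.
\end{remark}
\begin{proof}
We may assume that $G\cap A\neq\emptyset$.
Then $G\cap A$ is a translate of a subgroup of an $e$-dimensional space.
A minimal subsystem that is infeasible over $G\cap A$ has at most $h_e$ inequalities,
and it includes every inequality with a witness in $A$.
\end{proof}

\subsection{At most one discrete direction}
The first case of the next proof follows the argument for modules in \cite[Theorem~1.3]{DLOR}.

\begin{proposition}\label{few-discrete}
Let $d\in\{2,3\}$, and let $G$ be a subgroup of $\R^d$ whose closure is $\R^d$ or $\Z\times\R^{d-1}$.
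Then $h(G)\leq2^d$. Moreover, $h_2\leq4$.
\end{proposition}
\begin{proof}
We treat $d=2$ before $d=3$.
The case $d=2$, Doignon's theorem and $h_1\leq2$ together give $h_2\leq4$, so this bound is available when $d=3$.

Let \eqref{system} be critical for $G$, with $h\geq2$.
If the closure of $G$ is $\Z\times\R^{d-1}$, rewrite every inequality that involves only the first coordinate
as $\pm p_1\geq c$ with $c\in\frac12+\Z$, without changing its solutions in $G$.
Let $K$ be the set of real solutions of the resulting system.

\medskip\noindent{\bf Case 1.} $K$ has empty interior.

\medskip\noindent
The strict inequalities $\ell_i>0$ then have no common real solution.
Let $I$ index a minimal subsystem with this property, and put $t:=|I|\geq2$.
By Helly's theorem, the linear parts of the $\ell_i$, $i\in I$, have rank at least $t-1$. In particular $t\leq d+1$.
By Motzkin's transposition theorem, some nontrivial nonnegative combination $\sum_{i\in I}\lambda_i\ell_i$ is a nonpositive constant.
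All $\lambda_i$ are positive because $I$ is minimal.
So every witness for an index outside $I$ satisfies $\ell_i=0$ for all $i\in I$.
Remark~\ref{flat} now gives $h\leq t+h_{d+1-t}$.
This is at most $4$ when $d=2$, and at most $6$ when $d=3$.

\medskip\noindent{\bf Case 2.} $K$ has nonempty interior.

\medskip\noindent
The interior of $K$ is disjoint from the closure of $G$.
So that closure is $\Z\times\R^{d-1}$, and $K\subseteq\{p:k\leq p_1\leq k+1\}$ for some integer $k$.
By symmetry, it suffices to show that at most $2^{d-1}$ inequalities have a witness with $p_1\leq k$.

Let $\mu\geq k$ be the minimum of $p_1$ over $K$.
By linear programming duality there is an identity
\[
p_1-\mu=\sum_{i\in I}\lambda_i\ell_i(p),
\]
where every $\lambda_i$ is positive and the linear parts of the $\ell_i$, $i\in I$, are linearly independent.
Let $A:=\{p:\ell_i(p)=0\mbox{ for all }i\in I\}$.
If an index outside $I$ has a witness $p$ with $p_1\leq k$, then the identity forces $\mu=k$ and $p\in A$.
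This cannot happen when $|I|=1$, since then $\mu\in\frac12+\Z$.
It cannot happen when $|I|=d$ either, since then $A$ is a single point of $K$.
In both cases the count is at most $|I|\leq d\leq2^{d-1}$.
In the remaining case $d=3$, $|I|=2$ and $A$ is a line, so the count is at most $2+h_1\leq4$ by Remark~\ref{flat}.
\end{proof}

\subsection{Two discrete directions}
\begin{proposition}\label{two-discrete}
Every fibred subgroup $G$ of $\Z^2\times\R$ satisfies $h(G)\leq9$.
\end{proposition}
\begin{proof}
Given a critical system, let $Q,J,m$ be as in Theorem~\ref{key} and let $L:=\sigma(Q)$.
We show that $2m+|J|\leq9$. Note that $\sigma$ is injective on $J$, as $Q$ is thin.

Suppose first that $L$ is two-dimensional and has an interior integer point $z$. Then $m=1$.
Since $\sigma(\ri Q)=\ri L$, the unique point of $Q$ over $z$ is in $\ri Q$.
It follows that $\sigma$ is injective on $\aff(Q)$.
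So $G\cap\aff(Q)$ is empty or a translate of a free abelian group of rank at most two.
By (ii) we get $|J|\leq4$, and $2m+|J|\leq6$.

We may now assume that every anchor is a point or a segment.
By (iii), each point of $\sigma(J)$ is an end of an anchor that is a segment.
Thus $|J|\leq2m$, and we are done if $m\leq2$.
So let $m\geq3$. Then $L$ is a polygon with no interior integer point, and $\sigma(J)$ consists of vertices of $L$.

Say that an anchor {\em uses} a class of $\Z^2/2\Z^2$ if its relative interior contains a point of that class.
By Proposition~\ref{parity}(b), no class is used by two anchors.
Call an anchor {\em long} if it uses at least two classes.

\begin{claim}\label{long}
If the class of $x\in\sigma(J)$ is used by an anchor $\Phi$, then $\Phi$ is long and $x$ is an end of $\Phi$.
\end{claim}
\begin{cproof}
Let $z\in\ri(\Phi)$ be an integer point congruent to $x$.
By Proposition~\ref{parity}(a) and (iii), $\Phi$ is a segment and $x$ is one of its ends.
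So $\frac12(x+z)$ is a second integer point of $\ri(\Phi)$.
Consecutive integer points on a line lie in different classes, and so $\Phi$ is long.
\end{cproof}

Suppose there is a long anchor.
As there are four classes, we have $m=3$, exactly one anchor is long, and every class is used.
Claim~\ref{long} gives $|J|\leq2$, so $2m+|J|\leq8$.

Suppose there is no long anchor.
By Claim~\ref{long}, the points of $\sigma(J)$ lie in unused classes.
If $m=4$, then $J=\emptyset$ and $2m+|J|=8$.
If $m=3$, then all points of $\sigma(J)$ lie in one class.
Any two of them have an integer midpoint, which must be on the boundary of $L$.
They are therefore pairwise adjacent vertices of a polygon.
Hence $|J|\leq3$ and $2m+|J|\leq9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-three}]
Since $h_2\leq4$, we may assume that $G$ spans $\R^3$.
After a linear change of coordinates, its closure is $\Z^n\times\R^{3-n}$.
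If $n\leq1$, apply Proposition~\ref{few-discrete}. If $n=3$, apply Doignon's theorem.
If $n=2$, then $\sigma(G)=\Z^2$ and $G$ is not discrete, so $G$ is fibred and Proposition~\ref{two-discrete} applies.
Example~\ref{ex-nine} shows that the value $9$ is attained.
\end{proof}

\section{The lower bound}\label{sec-lower}
We construct a polytope with many vertices that contains no other point of the group.
This is enough because of the following standard fact, see \cite{Hoffman}.

\begin{remark}\label{empty}
If $P$ is a polytope with $N$ vertices and $P\cap G$ is its vertex set, then $h(G)\geq N$.
\end{remark}
\begin{proof}
Take a system that describes $P$.
For each vertex, add an inequality that is violated by this vertex and by no other.
The resulting system is infeasible over $G$, and every infeasible subsystem contains all $N$ added inequalities.
\end{proof}

We begin with a lattice polytope that does contain lattice points other than its vertices.
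We then lift it to one more dimension, in such a way that these points leave the group.
Liftings with rationally independent heights were used to bound relaxation complexity in \cite{AADH,AKW}.
Here a single new coordinate serves all the factors of a large product.

\subsection{A polytope with $96$ vertices}
Let $C:=\{-1,1\}^3$ and $O:=\{\pm e^1,\pm e^2,\pm e^3\}$ be the vertex sets of the cube and the octahedron. Define
\begin{align*}
X&:=(C\times O)\cup(O\times C),\\
\Lambda&:=\{(u,v)\in\Z^3\times\Z^3: u_1+u_2+u_3\mbox{ and }v_1+v_2+v_3\mbox{ are odd}\}.
\end{align*}
Then $|X|=96$, $X\subseteq\Lambda$, and $\Lambda$ is a translate of a lattice of rank six.
A set of $96$ points in dimension six underlies Edel's lower bound for the Erd\H{o}s--Ginzburg--Ziv constant \cite{Edel},
and Zakharov \cite{Zakharov} relates such sets to the lattices generated by the faces of a polytope.
We claim no novelty for $X$ itself. The new ingredient is the following height function.

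Let $\omega$ be a primitive complex cube root of unity. For $u,v\in\R^3$ define
\[
\alpha(u):=u_1+u_2\omega+u_3\omega^2\qquad\mbox{and}\qquad f(u,v):=\tfrac12\,\alpha(u)\,\alpha(v).
\]

\begin{proposition}\label{gadget}
Suppose that $z\in\Lambda$ is written as a convex combination $z=\sum_{p\in X}\lambda_pp$. Then,
\begin{enumerate}[\;\;(a)]
\item either $z\in X$ and $\lambda_z=1$, or $z\in O\times O$;
\item $\sum_{p\in X}\lambda_pf(p)=f(z)$;
\item $2f(z)\in\Z[\omega]$, and $f(z)\in\Z[\omega]$ if and only if $z\in X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $z=(a,b)$ and let $S:=\{p\in X:\lambda_p>0\}$.

{\bf (a)}
The vectors $a,b$ lie in $\{-1,0,1\}^3$ and have odd coordinate sum, so they belong to $C\cup O$.
Every point of $X$ has $1$-norm equal to $4$, hence $z\notin C\times C$.
Suppose $z\in C\times O$.
As $a$ is a vertex of $[-1,1]^3$, every point of $S$ lies in $\{a\}\times O$.
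As $b$ is a vertex of $\conv(O)$, we get $S=\{z\}$.
The case $z\in O\times C$ is symmetric.

{\bf (b)}
By (a) we may assume that $a=\pm e^i$ and $b=\pm e^j$.
Every $(u,v)\in S$ satisfies $u_i=a_i$ and $v_j=b_j$.
One of $u,v$ belongs to $O$, so $u=a$ or $v=b$. Hence $f(u-a,v-b)=0$.
Since $f$ is bilinear over $\R$, this says that
\[
f(u,v)=f(u,b)+f(a,v)-f(a,b)\qquad\mbox{for all $(u,v)\in S$}.
\]
The right-hand side is affine in $(u,v)$ and equals $f(a,b)$ at $z$, which proves (b).

{\bf (c)}
The map $\alpha$ sends $\Z^3$ into $\Z[\omega]$.
If $u\in C$, then $u-(1,1,1)\in2\Z^3$ and $\alpha(1,1,1)=0$, so $\alpha(u)\in2\Z[\omega]$.
Thus $f(z)\in\Z[\omega]$ for $z\in X$.
If $z\in O\times O$, then $|f(z)|=\frac12$, whereas every nonzero element of $\Z[\omega]$ has modulus at least $1$.
\end{proof}

\subsection{Lifting a product}
\begin{proof}[Proof of Theorem~\ref{intro-lower}]
Let $\Gamma:=\Lambda^m\times\Z^{n-6m}$ and $Y:=X^m\times\{0,1\}^{n-6m}$, so that $|Y|=(3/2)^m2^n$.
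Some affine bijection of $\R^n$ maps $\Gamma$ onto $\Z^n$.
By Remark~\ref{empty}, it suffices to find a polytope $P$ with $|Y|$ vertices whose vertex set is $P\cap(\Gamma\times H)$.

Choose $\xi_1,\eta_1,\ldots,\xi_m,\eta_m\in H$ that are linearly independent in $H/2H$.
For $t\in[m]$, let $\theta_t:\mathbb C\to\R$ be the $\R$-linear map with $\theta_t(1)=\xi_t$ and $\theta_t(\omega)=\eta_t$.
For $z\in\R^n$, denote by $z^1,\ldots,z^m$ its first $m$ blocks of six coordinates. Define
\[
g(z):=\sum_{t\in[m]}\theta_t\bigl(f(z^t)\bigr)\qquad\mbox{and}\qquad P:=\conv\{(p,g(p)):p\in Y\}.
\]
By Proposition~\ref{gadget}(a), every point of $Y$ is a vertex of $\conv(Y)$. So $P$ has $|Y|$ vertices.
They lie in $\Gamma\times H$ by Proposition~\ref{gadget}(c).

Conversely, let $(z,y)\in P\cap(\Gamma\times H)$, and write it as a convex combination of the vertices of $P$.
The last $n-6m$ coordinates of $z$ are in $\{0,1\}$.
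Applying Proposition~\ref{gadget}(b) to each block gives $y=g(z)$.
Write $2f(z^t)=r_t+s_t\omega$ with $r_t,s_t\in\Z$. Then
\[
\sum_{t\in[m]}(r_t\xi_t+s_t\eta_t)=2y\in2H.
\]
By the choice of the $\xi_t$ and $\eta_t$, all $r_t$ and $s_t$ are even.
Proposition~\ref{gadget}(c) gives $z^t\in X$ for every $t$.
Hence $z\in Y$, and $(z,y)$ is a vertex of $P$.
\end{proof}

\section{The proof of Theorem~\ref{key}}\label{sec-proof}
As in the proofs of Doignon's theorem in \cite{Bell,Scarf}, we relax the inequalities one at a time as far as possible.
Since $G$ is not closed, a relaxed hyperplane need not contain a point of $G$.
We carry out the relaxation in \S\ref{sec-relax}.
In \S\ref{sec-over} we describe a thin polytope over an anchor,
and in \S\ref{sec-end} we show that each anchor accounts for at most two exceptional inequalities.

\subsection{Relaxing the inequalities}\label{sec-relax}
\begin{proposition}\label{relax}
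Let $G\subseteq\Z^n\times\R$ be a group that has a critical system with $h$ inequalities.
Then there exist a box $B=[-R,R]^{n+1}$ with $R>0$, affine functions $\ell_1,\ldots,\ell_h$ in which $y$ has nonzero coefficient,
and half-spaces $H_i$ equal to $\{\ell_i\geq0\}$ or to $\{\ell_i>0\}$, such that the following hold
with $S_i:=G\cap B\cap\bigcap_{j\neq i}H_j$.
\begin{enumerate}[\;\;(a)]
\item $G\cap B\cap H_1\cap\cdots\cap H_h=\emptyset$.
\item For each $i$ there is a point $q_i$ with $\ell_i(q_i)=0$ and $z_i:=\sigma(q_i)\in\Z^n$
that is the limit of a sequence of points of $S_i\cap(\{z_i\}\times\R)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with a critical system \eqref{system}, and choose $R$ so that $B$ contains a witness for every index.
Suppose that $\ell_i$ does not depend on $y$. Then it takes finitely many values on $G\cap B$.
For small $\delta>0$, the function $\ell_i+\delta(1+y/R)$ is nonnegative at exactly the same points of $G\cap B$ as $\ell_i$.
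Replace $\ell_i$ by this function.
After these replacements, put $H_i:=\{\ell_i\geq0\}$. Then (a) holds and every $S_i$ is nonempty.

Now perform the following step for $i=1,\ldots,h$ in turn.
Let $\beta$ be the supremum of $\ell_i$ over the current set $S_i$.
Replace $H_i$ by $\{\ell_i>\beta\}$ if the supremum is attained, and by $\{\ell_i\geq\beta\}$ if it is not.
Since $\ell_i<0$ on $S_i$, the new half-space contains the old one.
It is disjoint from $S_i$, so (a) still holds.
Finally, replace $\ell_i$ by $\ell_i-\beta$.

None of the sets $S_j$ shrinks during this process.
So at the end each $S_i$ contains a sequence along which $\ell_i$ tends to $0$.
As $B$ is compact, this sequence has a convergent subsequence on which $\sigma$ is constant.
Its limit is the required point $q_i$.
\end{proof}

\subsection{The face over an anchor}\label{sec-over}
\begin{proposition}\label{over}
Let $Q$ be a thin polytope given by a finite system of weak inequalities.
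Let $\Phi$ be an anchor of $\sigma(Q)$ and put $F:=Q\cap\sigma^{-1}(\Phi)$.
\begin{enumerate}[\;\;(a)]
\item If $q\in Q$ and $\sigma(q)\in\ri(\Phi)\cap\Z^n$, then every inequality of the system that is tight at $q$ is tight on $F$.
\item The system has two inequalities, both tight on $F$, such that every point of $\sigma^{-1}(\Phi)$ that satisfies both belongs to $F$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\sigma(\ri F)=\ri(\Phi)$, and $q$ is the only point of $Q$ over $\sigma(q)$.
So $q\in\ri F$, and (a) follows.

For (b), pick any $q$ as in (a).
One cannot move up or down from $q$ within $Q$.
Hence two inequalities are tight at $q$, one in which $y$ has positive coefficient and one in which it has negative coefficient.
By (a) both are tight on $F$.
Suppose $p\in\sigma^{-1}(\Phi)$ satisfies both, and choose $p'\in F$ with $\sigma(p')=\sigma(p)$.
Since both inequalities are tight at $p'$, the point $p$ is neither above nor below $p'$. Thus $p=p'$.
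\end{proof}

\subsection{Completing the proof}\label{sec-end}
\begin{proof}[Proof of Theorem~\ref{key}]
\setcounter{claimnb}{0}
We use the notation of Proposition~\ref{relax} and define
\[
Q:=\{p\in B:\ell_i(p)\geq0\mbox{ for all }i\in[h]\}.
\]
By Proposition~\ref{relax}(b), $Q$ contains every $q_i$.

\begin{claim}\label{c-thin}
$Q$ is thin.
\end{claim}
\begin{cproof}
Suppose $Q$ contains a segment of positive length in $\{z\}\times\R$, where $z\in\Z^n$.
Each $\ell_i$ is strictly monotone along the segment, and hence positive on its relative interior.
Since $G$ is fibred, this relative interior contains a point of $G$.
That contradicts Proposition~\ref{relax}(a).
\end{cproof}

For an anchor $\Phi$ of $\sigma(Q)$, write $F_\Phi:=Q\cap\sigma^{-1}(\Phi)$.
Say that $i\in[h]$ is {\em attached} to $\Phi$ if $z_i\in\Phi$ and $\ell_i$ vanishes on $F_\Phi$.

\begin{claim}\label{c-two}
At most two indices are attached to each anchor.
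\end{claim}
\begin{cproof}
Otherwise there are distinct $i,j$ attached to an anchor $\Phi$ such that the coefficients of $y$ in $\ell_i$ and $\ell_j$ have the same sign.
Both functions vanish on $F_\Phi$, and $\sigma(F_\Phi)=\Phi$.
So on $\sigma^{-1}(\Phi)$ they are positive multiples of each other.
After exchanging $i$ and $j$ if necessary, we have $H_i\cap\sigma^{-1}(\Phi)\subseteq H_j$.
By Proposition~\ref{relax}(b), some point of $S_j$ lies over $z_j\in\Phi$.
This point is in $H_i$, and hence in $H_j$, contrary to Proposition~\ref{relax}(a).
\end{cproof}

Let $U$ be the set of indices that are attached to no anchor.

\begin{claim}\label{c-free}
If $j\in U$, then $q_j\in S_j$ and $H_j=\{\ell_j>0\}$.
\end{claim}
\begin{cproof}
Choose an anchor $\Phi$ that contains $z_j$.
Apply Proposition~\ref{over}(b) to the system formed by the inequalities of $B$ and the inequalities $\ell_i\geq0$.
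Since $j$ is not attached to $\Phi$, neither of the two resulting inequalities is $\ell_j\geq0$.
So every point of $S_j$ over $z_j$ satisfies both, and thus lies in $Q$.
By Claim~\ref{c-thin} such a point equals $q_j$. Hence $q_j\in S_j$.
Now $q_j\notin H_j$ by Proposition~\ref{relax}(a), while $\ell_j(q_j)=0$. So $H_j$ is open.
\end{cproof}

Let $J:=\{q_j:j\in U\}$, which is a subset of $Q\cap G$ by Claim~\ref{c-free}.
Consider distinct $j,k\in U$ and put $p:=\frac12(q_j+q_k)$.
By convexity, $p$ lies in $B$ and in $H_i$ for all $i\neq j,k$.
Claim~\ref{c-free} gives $\ell_j(q_k)>0$, and we have $\ell_j(q_j)=0$. So $p\in H_j$, and likewise $p\in H_k$.
By Proposition~\ref{relax}(a), $p\notin G$. In other words, $q_j-q_k\notin2G$.
This proves (ii) and shows that $|J|=|U|$.
Property (i) now follows from Claim~\ref{c-two}.
Finally, if $z_j$ is in the relative interior of an anchor, then $j$ is attached to that anchor by Proposition~\ref{over}(a).
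Hence (iii) holds.
\end{proof}

\end{document}
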